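\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\frM}{\mathfrak{M}}
\newcommand{\frN}{\mathfrak{N}}
\newcommand{\wb}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
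\numberwithin{equation}{section}

\begin{document}

\title{Loop modules and their translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of the theorem of Elduque and Kochetov that describes graded simple modules as loop modules of central simple modules, including its formulation as an equivalence of groupoids. The ground field, the abelian grading group and the dimensions are arbitrary. The proof rests on the fact that the module $\cV\otimes\FF G$, which contains the loop module of $\cV$, is a direct sum of translates of that loop module.
\end{abstract}

\maketitle

\section{Introduction}

Allison, Berman, Faulkner and Pianzola \cite{ABFP} showed that the loop construction produces all graded-central-simple algebras with split centroid from central simple algebras graded by a quotient group. For modules, the passage from simple to graded simple objects was studied by Billig and Lau \cite{BL}, who used thin coverings, and by Mazorchuk and Zhao \cite{MZ}, who obtained graded simple modules as loop modules under restrictions on the field.

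The general correspondence is due to Elduque and Kochetov \cite[Theorems 4.14 and 4.16]{EK}. Let $\cR$ be a unital associative algebra over a field $\FF$, graded by an abelian group $G$, and let $H$ be a subgroup of $G$. On one side are the central simple $\cR$-modules $\cV$ with a $G/H$-grading that satisfies a thinness condition. On the other are the $G$-graded simple modules $\cW$, together with a maximal graded subfield of the centralizer that is graded isomorphic to $\FF H$. The theorem says that every such $\cW$ is the loop module of some such $\cV$, and that the isomorphisms between these pairs come from isomorphisms between the modules $\cV$ twisted by characters of $H$. The construction is surveyed in \cite{BKS}, and an iterative version for finite-dimensional representations of Lie colour algebras is given in \cite{Ryan}. We know of no proof of the general theorem other than the original one.

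That proof has three substantial parts. The loop algebra of the graded centralizer of $\cV$ is identified inside the graded centralizer of $\cW$ \cite[Proposition 3.11 and Corollary 3.12]{EK}. The simplicity of $\cV$ is proved by contradiction, in four steps that manufacture endomorphisms of $\cW$ from a hypothetical submodule \cite[Theorem 4.7]{EK}, following an argument of \cite{MZ}. Finally, morphisms are determined by comparing different quotients of $\cW$ with twists of $\cV$ \cite[Proposition 4.12, Theorems 4.14 and 4.16]{EK}.

\medskip

Our purpose is to replace all three parts by one computation and one decomposition. The computation (Lemma \ref{le:maps}) describes the maps from the loop module $\cW$ to $\cU\otimes\FF G$, for an arbitrary ungraded module $\cU$. The decomposition is
\[
\cV\otimes\FF G=\bigoplus_{t\in\Theta}\cW t^{-1},
\]
where $\Theta$ is a transversal of $H$ in $G$. Taking $\cU=\cV$ gives the centralizer of $\cV$. Taking for $\cU$ a submodule of $\cV$ gives simplicity, because the right-hand side is graded semisimple. Taking for $\cU$ a second module $\cV'$ gives the morphisms. No result from the literature is needed in the proofs.

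The tools have familiar sources. The functor $\cU\mapsto\cU\otimes\FF G$ is the right adjoint of forgetting the grading, and it sends a graded module to the sum of its shifts \cite[\S 2.5]{NvO}; see also \cite[Remark 3.3]{EK}. Lemma \ref{le:maps} is an $H$-equivariant form of this adjunction. The principle that the ungraded structure of a graded simple module is governed by its endomorphisms belongs to Dade's graded Clifford theory \cite{Dade}, and for algebras it appears in \cite[Lemma 4.2.2]{ABFP}. Two short steps, Propositions \ref{pr:thin} and \ref{pr:images}, follow \cite{EK}. What we contribute is the derivation of the correspondence from the decomposition above.

\medskip

Section \ref{se:graded} fixes the terminology. Section \ref{se:loop} contains the main argument, and Section \ref{se:functor} states and proves the correspondence (Theorem \ref{th:main}).

\section{Graded modules and graded subfields}\label{se:graded}

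We fix an arbitrary field $\FF$, an abelian group $G$ and a unital associative $\FF$-algebra $\cR=\bigoplus_{g\in G}\cR_g$ graded by $G$. Modules are left $\cR$-modules, and tensor products are over $\FF$. A \emph{graded homomorphism} is one that preserves degrees. A graded module is \emph{graded simple} if it has exactly two graded submodules, while the word \emph{simple} alone ignores the grading.

The \emph{centralizer} $C(\cV)$ of a module $\cV$ is its algebra of endomorphisms, acting on the right, and $\cV$ is \emph{central} if $C(\cV)=\FF1$. If $\cW$ is $G$-graded, an endomorphism $d$ has \emph{degree} $t$ if $\cW_gd\subseteq\cW_{gt}$ for all $g$. These homogeneous endomorphisms span a $G$-graded subalgebra of $C(\cW)$. By a \emph{graded subfield} of $C(\cW)$ we mean a commutative unital subalgebra that is spanned by homogeneous endomorphisms and contains an inverse for each of its nonzero homogeneous elements.

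\begin{lemma}\label{le:maximal}
Let $\cW$ be graded simple. A graded subfield $\cF$ of $C(\cW)$ is maximal if and only if it contains every homogeneous endomorphism that commutes with it.
\end{lemma}

\begin{proof}
The condition is clearly sufficient. Conversely, let $d$ be homogeneous and commute with $\cF$. By Zorn's Lemma, $\cF$ and $d$ lie in a maximal commutative graded subalgebra $\cK$. A nonzero homogeneous $a\in\cK$ is bijective, since its kernel and image are graded submodules. Its inverse is homogeneous and commutes with $\cK$, so it lies in $\cK$. Thus $\cK$ is a graded subfield, and if $\cF$ is maximal then $d\in\cK=\cF$.
\end{proof}

\begin{df}
A \emph{$G$-pregrading} of a module $\cV$ is a family of subspaces $(\cV_g)_{g\in G}$ with sum $\cV$ such that $\cR_k\cV_g\subseteq\cV_{kg}$ for all $k,g\in G$. A \emph{refinement} of it is a pregrading $(\cU_g)_{g\in G}$ with $\cU_g\subseteq\cV_g$ for all $g$. A pregrading is \emph{thin} if it is its own only refinement.
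\end{df}

\section{Loop modules and their translates}\label{se:loop}

From now on we also fix a subgroup $H\le G$, with quotient map $\pi:G\to\wb G=G/H$, $g\mapsto\bar g$, and character group $\wh H=\Hom(H,\FF^\times)$. We choose a transversal $\Theta$ of $H$ in $G$ and define $\eta(g)\in H$ by the condition $g\in\Theta\eta(g)$. Then $\eta(gh)=\eta(g)h$ for $h\in H$. The algebra $\cR$ is $\wb G$-graded through $\pi$. A $\wb G$-graded module $\cV$ carries the \emph{associated $G$-pregrading} $g\mapsto\cV_{\bar g}$.

For any module $\cU$, the space $\cU\otimes\FF G$ is a $G$-graded module, with component $\cU\otimes g$ in degree $g$ and action
\[
r(u\otimes g)=ru\otimes kg\qquad(r\in\cR_k).
\]
The group $G$ acts on it by the \emph{translations} $(u\otimes g)t=u\otimes gt$, which commute with $\cR$.

\begin{df}
Let $\cV$ be a $\wb G$-graded module.
\begin{itemize}
\item The \emph{loop module} of $\cV$ is the graded submodule
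\[
L_\pi(\cV)=\bigoplus_{g\in G}\cV_{\bar g}\otimes g\ \subseteq\ \cV\otimes\FF G.
\]
It is stable under translation by $H$. For $\cV\ne0$, this makes $\FF H$ a graded subfield of $C(L_\pi(\cV))$, the one denoted by $L_\pi(\FF1)$ in \cite{EK}.
\item For $\chi\in\wh H$, the \emph{twist} $\cV^\chi$ is the $\wb G$-graded space $\cV$ with the action
\begin{equation}\label{eq:twist}
r\bullet v=\chi\bigl(\eta(kg)\eta(g)^{-1}\bigr)\,rv\qquad(r\in\cR_k,\ v\in\cV_{\bar g}).
\end{equation}
\end{itemize}
\end{df}

The scalar in \eqref{eq:twist} depends only on $k$ and $\bar g$, and these scalars telescope under composition, so $\cV^\chi$ is a $\wb G$-graded module. It is the twist of \cite[Definition 4.10]{EK} for the section of $\pi$ with image $\Theta$. Note that $\cV^1=\cV$ and $(\cV^\chi)^{\chi'}=\cV^{\chi\chi'}$.

\begin{lemma}\label{le:maps}
Let $\cV$ be a $\wb G$-graded module, $\cU$ any module and $\chi\in\wh H$. The formula
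\begin{equation}\label{eq:lift}
\varphi^\chi(v\otimes g)=\chi(\eta(g))\,\varphi(v)\otimes g\qquad(v\in\cV_{\bar g})
\end{equation}
defines a linear bijection $\varphi\mapsto\varphi^\chi$ from $\Hom_\cR(\cV^\chi,\cU)$ onto the space of graded homomorphisms $\phi:L_\pi(\cV)\to\cU\otimes\FF G$ that satisfy
\begin{equation}\label{eq:equivariant}
\phi(xh)=\chi(h)\,\phi(x)h\qquad(x\in L_\pi(\cV),\ h\in H).
\end{equation}
\end{lemma}

\begin{proof}
A degree-preserving linear map $\phi$ amounts to a family of linear maps $\varphi_g:\cV_{\bar g}\to\cU$, through $\phi(v\otimes g)=\varphi_g(v)\otimes g$. Condition \eqref{eq:equivariant} reads $\varphi_{gh}=\chi(h)\varphi_g$. Hence the maps $\varphi_t$, $t\in\Theta$, can be chosen freely and determine the others. They assemble into a linear map $\varphi:\cV\to\cU$, and $\phi$ is given by \eqref{eq:lift}. Now $\phi$ is $\cR$-linear if and only if
\[
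\chi(\eta(kg))\,\varphi(rv)=\chi(\eta(g))\,r\varphi(v)\qquad(r\in\cR_k,\ v\in\cV_{\bar g}),
\]
that is, $\varphi(r\bullet v)=r\varphi(v)$.
\end{proof}

The next proposition is the core of the proof.

\begin{proposition}\label{pr:core}
Let $\cV$ be a $\wb G$-graded module such that $\cW=L_\pi(\cV)$ is graded simple. Then:
\begin{enumerate}
\item $\cV$ is central if and only if $\FF H$ is a maximal graded subfield of $C(\cW)$;
\item $\Hom_\cR(\cV,\cU)\ne0$ for every nonzero submodule $\cU$ of $\cV$, graded or not. In particular, if $\cV$ is central then it is simple.
\end{enumerate}
\end{proposition}

\begin{proof}
We work with $G$-graded $(\cR,\FF H)$-bimodules, and write $[\,\cdot\,,\cdot\,]$ for the space of degree-preserving bimodule maps. For $\chi=1$, Lemma \ref{le:maps} gives
\begin{equation}\label{eq:adjunction}
\Hom_\cR(\cV,\cU)\simeq[\cW,\cU\otimes\FF G].
\end{equation}
The translate $\cW t^{-1}\subseteq\cV\otimes\FF G$ is a graded simple bimodule whose component of degree $g$ is $\cV_{\wb{gt}}\otimes g$. As $t$ runs over $\Theta$, the coset $\wb{gt}$ runs once over $\wb G$. Therefore
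\begin{equation}\label{eq:translates}
\cV\otimes\FF G=\bigoplus_{t\in\Theta}\cW t^{-1}.
\end{equation}

(i) For $t\in G$, let $\cE_t$ be the space of endomorphisms of $\cW$ of degree $t$ that commute with $H$. Translation by $t$ identifies $[\cW,\cW t^{-1}]$ with $\cE_t$. Since $\cW$ is cyclic, a map from $\cW$ to \eqref{eq:translates} lands in finitely many summands. So \eqref{eq:adjunction} with $\cU=\cV$ gives an isomorphism of vector spaces
\[
C(\cV)\simeq\bigoplus_{t\in\Theta}\cE_t.
\]
We have $\cE_{th}=\cE_th$ and $h\in\cE_h$ for $h\in H$. Thus $\dim C(\cV)=1$ if and only if $\bigoplus_{t\in G}\cE_t=\FF H$. By Lemma \ref{le:maximal}, this means that $\FF H$ is maximal.

(ii) The graded subbimodule $\cU\otimes\FF G\ne0$ of the semisimple bimodule \eqref{eq:translates} contains a copy of one of the summands. To recall why, take a minimal finite set $S\subseteq\Theta$ for which
\[
\cN=(\cU\otimes\FF G)\cap\bigoplus_{t\in S}\cW t^{-1}\ne0.
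\]
For $t\in S$, the projection $\cN\to\cW t^{-1}$ is injective by minimality, and hence bijective by graded simplicity.

So there is a nonzero $f\in[\cW t^{-1},\cU\otimes\FF G]$. Since $\cU\otimes\FF G$ is stable under all translations, $x\mapsto f(xt^{-1})t$ is a nonzero element of $[\cW,\cU\otimes\FF G]$. By \eqref{eq:adjunction}, there is a nonzero homomorphism $\cV\to\cU\subseteq\cV$. If $\cV$ is central, this homomorphism is a nonzero scalar, and so $\cU=\cV$.
\end{proof}

Thinness is a direct restatement of graded simplicity, as observed in \cite{MZ} and \cite[Proposition 3.9]{EK}.

\begin{proposition}\label{pr:thin}
Let $\cV$ be a $\wb G$-graded module that is simple. Then $L_\pi(\cV)$ is graded simple if and only if the associated $G$-pregrading of $\cV$ is thin.
\end{proposition}

\begin{proof}
The graded submodules of $L_\pi(\cV)$ are the spaces $\bigoplus_g\cU_g\otimes g$ with $\cU_g\subseteq\cV_{\bar g}$ and $\cR_k\cU_g\subseteq\cU_{kg}$. For a nonzero one, $\sum_g\cU_g$ is a nonzero submodule of $\cV$, hence equal to $\cV$. So the nonzero graded submodules correspond exactly to the refinements of the associated pregrading.
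\end{proof}

\begin{corollary}\label{co:objects}
For a $\wb G$-graded module $\cV$, the following are equivalent:
\begin{enumerate}
\item $\cV$ is simple and central, and its associated $G$-pregrading is thin;
\item $L_\pi(\cV)$ is graded simple, and $\FF H$ is a maximal graded subfield of its centralizer.
\end{enumerate}
\end{corollary}

\begin{proof}
If (i) holds, apply Proposition \ref{pr:thin} and then Proposition \ref{pr:core}(i). If (ii) holds, $\cV$ is central and simple by Proposition \ref{pr:core}, and Proposition \ref{pr:thin} gives thinness.
\end{proof}

\section{The loop functor}\label{se:functor}

We recall the groupoids and the central images of \cite[\S 4]{EK}.

\begin{df}\leavevmode
\begin{itemize}
\item $\frM(\pi)$ consists of the $\wb G$-graded modules that satisfy condition (i) of Corollary \ref{co:objects}, with graded isomorphisms as morphisms.
\item $\wt\frM(\pi)$ has the same objects. A morphism $\cV\to\cV'$ is a pair $(\varphi,\chi)$, where $\chi\in\wh H$ and $\varphi:\cV^\chi\to\cV'$ is a graded isomorphism. Pairs compose by $(\varphi',\chi')(\varphi,\chi)=(\varphi'\varphi,\chi'\chi)$. We identify $\frM(\pi)$ with the subgroupoid given by $\chi=1$.
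\item An object of $\frN(\pi)$ is a $G$-graded simple module $\cW$ together with a maximal graded subfield $\cF$ of $C(\cW)$ that is graded isomorphic to $\FF H$. A morphism $(\phi,\psi):(\cW,\cF)\to(\cW',\cF')$ consists of graded isomorphisms $\phi:\cW\to\cW'$ of modules and $\psi:\cF\to\cF'$ of algebras such that $\phi(wc)=\phi(w)\psi(c)$ for $w\in\cW$, $c\in\cF$.
\end{itemize}
\end{df}

\begin{df}
Let $(\cW,\cF)$ be an object of $\frN(\pi)$ and $\rho:\cF\to\FF$ a unital algebra homomorphism. A \emph{$\rho$-specialization} is a homomorphism $\gamma$ from $\cW$ onto a nonzero $\wb G$-graded module $\cV$ such that $\gamma(\cW_g)\subseteq\cV_{\bar g}$ and $\gamma(wc)=\rho(c)\gamma(w)$ for all $g\in G$, $w\in\cW$, $c\in\cF$. The targets of such maps, for all $\rho$, are the \emph{central images} of $(\cW,\cF)$.
\end{df}

At least one $\rho$ exists, since $\FF H$ has the augmentation $\epsilon:h\mapsto1$.

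\begin{proposition}\label{pr:images}
Let $(\cW,\cF)$ and $\rho$ be as above.
\begin{enumerate}
\item The quotient map $\cW\to\cW/\cW\ker\rho$ is a $\rho$-specialization.
\item If $\gamma:\cW\to\cV$ is any $\rho$-specialization, then $\cV$ is an object of $\frM(\pi)$, and $(\cW,\cF)\simeq(L_\pi(\cV),\FF H)$ in $\frN(\pi)$. Moreover, $\ker\gamma=\cW\ker\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $h\in H$, let $c_h$ be the unique element of $\cF_h$ with $\rho(c_h)=1$. Then $\psi:c_h\mapsto h$ is a graded isomorphism $\cF\to\FF H$, and $c_h$ maps $\cW_g$ bijectively onto $\cW_{gh}$. Put $\cW_\Theta=\bigoplus_{t\in\Theta}\cW_t$. Multiplication $\cW_\Theta\otimes\cF\to\cW$ is then bijective, so $\cW_\Theta\ne0$ and
\begin{equation}\label{eq:split}
\cW=\cW_\Theta\oplus\cW\ker\rho.
\end{equation}
The submodule $\cW\ker\rho$ is $\wb G$-graded because $\cF$ preserves $\wb G$-degrees. This proves (i).

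For (ii), surjectivity of $\gamma$ gives $\cV_{\bar g}=\sum_{h\in H}\gamma(\cW_gc_h)=\gamma(\cW_g)$. Hence the graded homomorphism
\[
\phi:\cW\to L_\pi(\cV),\qquad w\mapsto\gamma(w)\otimes g\quad(w\in\cW_g),
\]
is onto and nonzero, and it is injective since $\cW$ is graded simple. As $\phi(wc_h)=\phi(w)h$, it carries $\cF$ to $\FF H$. So $(L_\pi(\cV),\FF H)$ is an object of $\frN(\pi)$, isomorphic to $(\cW,\cF)$ through $(\phi,\psi)$, and $\cV$ belongs to $\frM(\pi)$ by Corollary \ref{co:objects}. Finally, $\gamma$ is injective on each $\cW_t$, hence on $\cW_\Theta$, and it kills $\cW\ker\rho$. By \eqref{eq:split}, $\ker\gamma=\cW\ker\rho$.
\end{proof}

For $\chi\in\wh H$, let $\psi_\chi$ be the automorphism $h\mapsto\chi(h)h$ of $\FF H$. The map $\chi\mapsto\psi_\chi$ is an isomorphism from $\wh H$ onto the group of graded automorphisms of $\FF H$. We can now prove the correspondence of Elduque and Kochetov.

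\begin{theorem}\label{th:main}
The assignments
\[
\cV\mapsto\bigl(L_\pi(\cV),\FF H\bigr),\qquad(\varphi,\chi)\mapsto(\varphi^\chi,\psi_\chi),
\]
with $\varphi^\chi$ as in \eqref{eq:lift}, define a functor $\wt L_\pi:\wt\frM(\pi)\to\frN(\pi)$ with the following properties.
\begin{enumerate}
\item $\wt L_\pi$ is an equivalence of categories. Its restriction $L_\pi:\frM(\pi)\to\frN(\pi)$, the loop functor, is faithful and essentially surjective.
\item The objects of $\frM(\pi)$ whose image is isomorphic to a given $(\cW,\cF)$ are exactly the central images of $(\cW,\cF)$.
\item Objects $\cV$ and $\cV'$ of $\frM(\pi)$ have isomorphic images in $\frN(\pi)$ if and only if $\cV'$ is graded isomorphic to $\cV^\chi$ for some $\chi\in\wh H$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{co:objects}, objects go to objects. A morphism
\[
(L_\pi(\cV),\FF H)\to(L_\pi(\cV'),\FF H)
\]
is a pair $(\phi,\psi_\chi)$, where $\phi:L_\pi(\cV)\to L_\pi(\cV')$ is a graded isomorphism satisfying \eqref{eq:equivariant}. By Lemma \ref{le:maps} with $\cU=\cV'$, we have $\phi=\varphi^\chi$ for a unique $\varphi\in\Hom_\cR(\cV^\chi,\cV')$. Formula \eqref{eq:lift} shows that $\varphi^\chi$ maps $L_\pi(\cV)$ bijectively onto $L_\pi(\cV')$ exactly when $\varphi$ maps each $\cV_{\bar g}$ bijectively onto $\cV'_{\bar g}$. It also shows that identities and composition are preserved. Thus $\wt L_\pi$ is a full and faithful functor, which proves (iii). It is essentially surjective by Proposition \ref{pr:images}, and (i) follows.

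Proposition \ref{pr:images} also gives one inclusion in (ii). For the other, let $(\phi,\psi)$ be an isomorphism $(\cW,\cF)\to(L_\pi(\cV),\FF H)$. The composite of $\phi$ with the map $v\otimes g\mapsto v$ is an $\epsilon\psi$-specialization of $(\cW,\cF)$ onto $\cV$.
\end{proof}

\begin{remark}
Every twist of an object $\cV$ of $\frM(\pi)$ is again an object of $\frM(\pi)$. Indeed, Lemma \ref{le:maps}, applied to the identity map of $\cV^\chi$, gives a graded isomorphism $L_\pi(\cV)\to L_\pi(\cV^\chi)$ that carries $\FF H$ to $\FF H$, so Corollary \ref{co:objects} applies. By Theorem \ref{th:main}, the central images of $(\cW,\cF)$ are therefore, up to graded isomorphism, precisely the twists of any one of them.
\end{remark}

\end{document}
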